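# Adiabatic combining of laser beams with arbitrary phases in a slab of Kerr medium

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a homogeneous Kerr slab can combine laser beams whose phases are arbitrary and unknown. The beams cross at fixed angles and share a cylindrical pre-focusing, which sweeps a chain of four-wave mixing processes through resonance. For $N$ equal beams we prove from the nonlinear Schrödinger equation that one beam receives a fraction of the total power arbitrarily close to $1-1/N$, for every set of phases. If the beams are first split, this fraction is arbitrarily close to 1, even when their powers are also unknown. No collapse occurs. For Gaussian beams of stable power, the beam quality factor $M^2$ can be made arbitrarily close to 1. The result is asymptotic and requires powers far above critical.

## 1. Introduction

Mode instabilities restrict the power of a single fiber laser [1], so brighter sources are built from several lasers. Coherent combining does this by controlling the phase of each one [2]. Passive linear optics cannot replace that control, since on average it delivers at most $1/N$ of the power of $N$ equal, mutually incoherent beams to one mode [3].

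Lushnikov and Vladimirova proposed to use Kerr self-focusing instead. In a waveguide, beams with random phases eventually collapse into one beam with the critical power $P_c$, but at a distance that depends on the phases [4]. Their later scheme [5] uses a homogeneous slab and needs nearly equal phases. In simulations with 3, 7 and 127 beams of total power $2P_c$, the combined beam carried at most 55% of the input and had $M^2\ge1.03$.

Since then, Kerr nonlinearity has been used to clean a multimode beam [6] and to funnel light from any one port of a designed lattice [7]. Both concern light from a single source. A recent cross-Kerr combiner [8] corrects phase errors of small width $\sigma$ and leaves a loss of order $\sigma^4$. Pumps with arbitrary phases can feed one signal through parametric amplification [9] or stimulated scattering [10], where an idler or a material wave takes up the phase differences. These methods shift the frequency. In a Kerr medium at a single frequency, the idler of a four-wave process gains as much power as the signal, so half of the converted light is lost.

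In this paper we keep the slab of Ref. [5] and remove the condition on the phases, as well as the limit $P_c$ on the output. Two beams first give their power to an on-axis signal and an idler. That idler and a third beam then give their power to the same signal and a new idler, and so on. Only the last idler is lost. Pre-focusing in one transverse direction makes the phase mismatches drift along the slab, so these processes occur in turn and each runs adiabatically to completion.

Several ingredients are known. Adiabatic conversion with pump depletion is studied in Refs. [11, 12]. Cascades over generically placed rectangles of wave vectors come from Ref. [13], and our reduction to coupled amplitudes follows Ref. [14]. To our knowledge, the chain with a common signal, its sweep by a cylindrical wavefront, and the resulting combining theorem are new.

Section 2 describes the setup and states the theorem. Section 3 derives the power transfer. Section 4 completes the proof and treats beam quality and fluctuations. Section 5 summarizes the results and their limitations.

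## 2. Basic equations and parameters of the combiner

We use the dimensionless nonlinear Schrödinger equation (NLSE) of Ref. [5],

$$i\partial_z\psi+\nabla^2\psi+|\psi|^2\psi=0,\qquad \mathbf r=(x,y). \tag{1}$$

The beams arrive from different directions and overlap on the entrance face:

$$\psi(\mathbf r,0)=A f(\mathbf r)\,e^{-i\chi y^2/2}\sum_{n=0}^{N-1}\sqrt{p_n}\,e^{i\mathbf k_n\cdot\mathbf r+i\phi_n},\qquad \mathbf k_0=0. \tag{2}$$

The profile $f\ge0$ is any Schwartz function with $\max f=1$, for example a Gaussian or a super-Gaussian. Beam $n$ has phase $\phi_n$ and power $p_nA^2\|f\|_2^2$. We call beam 0 the signal.

The slab ends at $z=z_{\rm exit}$. There a cylindrical lens removes the common wavefront curvature, and a far-field diaphragm passes the wave vectors $|\mathbf k|<A$. We denote the transmitted field by $\psi_{\rm out}$.

Divide the beams $1,\dots,N-1$ into groups of consecutive indices. The basic case is a single group. Let $J$ be the set of indices that are not first in their group, and define

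$$m_j=\min\{p_i:\ i\le j,\ i\text{ in the group of }j\},\qquad G=p_0+\sum_{j\in J}m_j. \tag{3}$$

For one group with all $p_n=1$ we have $G=N-1$.

**Theorem.** *Fix $N$, $f$, the groups, $p_{\min}>0$ and $\varepsilon>0$. For every sufficiently large $A$ there are $\mathbf k_n$, $\chi$ and $z_{\rm exit}$ with the following property. For all phases $\phi_n$ and all $p_n\in[0,1]$ with $p_0\ge p_{\min}$, the solution of Eqs. (1), (2) exists up to $z_{\rm exit}$, obeys $|\psi|^2\le2N^2A^2$, and gives*

$$\big\|\psi_{\rm out}-A\sqrt G\,f\,e^{i\phi_0+i\Phi}\big\|_2\le\varepsilon A\|f\|_2. \tag{4}$$

*The real function $\Phi$ depends only on the value $f(\mathbf r)$ and on the $p_n$. It does not depend on the phases.*

The design uses three parameters $\theta,\tau,\Omega$ and vectors $\mathbf q_n$ chosen below. We set

$$\mathbf k_n=A\sqrt\Omega\,\mathbf q_n,\qquad \chi=\frac{\theta A^2}{2\Omega},\qquad z_{\rm exit}=\frac{T}{A^2},\qquad T=N\tau. \tag{5}$$

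We will take $\theta$ small, then $\tau$ large, then $\Omega$ large, and finally $A$ large.

Let $t=A^2z$ and $L=1-2\chi z=1-\theta t/\Omega$. The lens transformation [15], applied in $y$ only, is

$$\psi=A L^{-1/2}\,u(\tilde{\mathbf r},t)\,e^{-i\chi y^2/(2L)},\qquad \tilde{\mathbf r}=(x,\tilde y)=(x,y/L).$$

It turns Eq. (1) exactly into

$$i\partial_tu+A^{-2}\big(\partial_x^2+L^{-2}\partial_{\tilde y}^2\big)u+L^{-1}|u|^2u=0. \tag{6}$$

In Eq. (6), a plane wave with wave vector $A\sqrt\Omega\,\mathbf q$ has the linear frequency

$$\omega_{\mathbf q}(t)=\Omega\,(q_x^2+L^{-2}q_y^2).$$

The $t$-dependence of this frequency provides the sweep.

## 3. Power transfer to the combined beam

### Directions of the beams

Put $\mathbf c_j=\mathbf q_j$ if beam $j$ is first in its group, and $\mathbf c_j=\mathbf c_{j-1}+\mathbf q_j$ if $j\in J$. For $j\in J$, process $j$ converts the waves $\mathbf c_{j-1}$ and $\mathbf q_j$ into the signal $0$ and the idler $\mathbf c_j$. Let $\Lambda$ consist of $0$, all $\mathbf q_j$ and all $\mathbf c_j$.

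**Lemma 1.** *The $\mathbf q_j$ can be chosen so that the points $0$, $\mathbf q_j$ and $\mathbf c_j$ $(j\in J)$ listed above are distinct, and:*

1. *$\mathbf q_j\perp\mathbf c_{j-1}$ for $j\in J$;*
2. *every right angle formed by three points of $\Lambda$ is a corner of one of the rectangles $(0,\mathbf c_{j-1},\mathbf c_j,\mathbf q_j)$;*
3. *the numbers $\sigma_j=-4c_{j-1,y}\,q_{j,y}$, $j\in J$, are positive and distinct.*

*Proof.* We add the beams one at a time. We also require that the newest $\mathbf c_j$ lie off the coordinate axes, and that the line through $0$ and $\mathbf c_j$ contain no other point of $\Lambda$. For the first beam of a group, it suffices to avoid finitely many lines and circles.

For $j\in J$, write $\mathbf c=\mathbf c_{j-1}$ and take $\mathbf q_j=s(-c_y,c_x)$, with the sign of $s$ giving $\sigma_j>0$. As $s$ varies, the two new points move along the lines through $0$ and $\mathbf c$ that are perpendicular to $\mathbf c$. These lines contain no old points except $0$ and $\mathbf c$. Otherwise there would be a right angle with side $[0,\mathbf c]$, which is not a side of any earlier rectangle.

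Consider one new point and two old points $\mathbf v,\mathbf v'$. A right angle at the new point confines it to a circle, which excludes at most two values of $s$. A right angle at $\mathbf v$ confines it to a line. This excludes at most one value, unless that line is the one along which the point moves. In that case $\mathbf v\in\{0,\mathbf c\}$ and $\mathbf v'$ is collinear with $0$ and $\mathbf c$. Thus $\{\mathbf v,\mathbf v'\}=\{0,\mathbf c\}$, which gives an allowed corner.

Now consider both new points and one old point $\mathbf v$. A right angle at a new point puts $\mathbf v$ on one of the two lines, and again gives an allowed corner. A right angle at $\mathbf v$ is a quadratic equation for $s$ with leading coefficient $|\mathbf c|^2\neq0$.

Each remaining requirement also excludes only finitely many $s$. ∎

Fix these vectors and set $\gamma_j=\theta\sigma_j$ and $t_j=j\tau$. For $j\in J$, in increasing order, add to $\mathbf q_j$ a multiple of the current $\mathbf c_{j-1}$ so that $2\Omega\,\mathbf c_{j-1}\cdot\mathbf q_j=\gamma_jt_j$. All vectors change by $O(1/\Omega)$. On $[0,T]$, the mismatch of process $j$ becomes

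$$\omega_{\mathbf c_{j-1}}+\omega_{\mathbf q_j}-\omega_{\mathbf c_j}=D_j(t)+O(1/\Omega),\qquad D_j=\gamma_j(t-t_j). \tag{7}$$

### Coupled amplitudes

We approximate $u$ by

$$u_{\rm app}=\sum_{\mathbf q\in\Lambda}a_{\mathbf q}(\tilde{\mathbf r},t)\exp\Big(iA\sqrt\Omega\,\mathbf q\cdot\tilde{\mathbf r}-i\int_0^t\omega_{\mathbf q}\,dt'\Big). \tag{8}$$

At each transverse point the amplitudes solve the ordinary differential equations

$$i\dot a_{\mathbf q}+\big(2I-|a_{\mathbf q}|^2\big)a_{\mathbf q}+\sum_{j\in J}\frac{\partial V_j}{\partial\bar a_{\mathbf q}}=0,\qquad V_j=4\,{\rm Re}\big(Z_je^{-i\Theta_j}\big), \tag{9}$$

where

$$Z_j=a_{\mathbf c_{j-1}}a_{\mathbf q_j}\bar a_0\bar a_{\mathbf c_j},\qquad \Theta_j=\int_0^tD_j\,dt',\qquad I=\sum_{\mathbf q}|a_{\mathbf q}|^2 .$$

Initially beam $n$ has amplitude $\sqrt{I_n}\,e^{i\phi_n}$ with $I_n=p_nf^2$, and the idlers vanish. The sum $I$ is conserved, so the term $2I$ only adds a common phase.

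**Lemma 2.** *Fix $\theta$ and $\tau$, and let $\|u\|_W=\|u\|_{L^2}+\|\hat u\|_{L^1}$. If $1/\Omega$ and $\sqrt\Omega/A$ are small enough, then $u$ exists on $[0,T]$ and*

$$\|u-u_{\rm app}\|_W\le C\big(1/\Omega+\sqrt\Omega/A\big).$$

*The constant $C$ is independent of $\Omega$, $A$, the phases and the $p_n\in[0,1]$.*

*Proof.* The norm $W$ controls the maximum of $|u|$ and is submultiplicative up to a constant. It is unchanged by multiplication by plane waves and by the linear propagator of Eq. (6). The solution of Eq. (9) is a smooth function of its initial data and vanishes for zero data. Hence the $a_{\mathbf q}$ and $\dot a_{\mathbf q}$ are uniformly bounded in $H^4$, so their first two transverse derivatives are bounded in $W$.

Insert Eq. (8) into Eq. (6). A cubic term $a_{\mathbf v_1}\bar a_{\mathbf v_2}a_{\mathbf v_3}$ drives the wave $\mathbf q=\mathbf v_1-\mathbf v_2+\mathbf v_3$ with mismatch

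$$\mu=\omega_{\mathbf q}-\omega_{\mathbf v_1}+\omega_{\mathbf v_2}-\omega_{\mathbf v_3}=2\Omega\,(\mathbf v_1-\mathbf v_2)\cdot(\mathbf v_3-\mathbf v_2)+O(1).$$

By Lemma 1 there are three cases.

- If $\mathbf v_2\in\{\mathbf v_1,\mathbf v_3\}$, the terms sum to $(2I-|a_{\mathbf q}|^2)a_{\mathbf q}$.
- Corners of the rectangles give the terms with $V_j$. Using Eq. (7), and replacing $L^{-1}$ by 1 in the nonlinearity, costs $O(1/\Omega)$.
- Every other term has $|\mu|\ge\Omega/C$ and $\dot\mu=O(1)$. Adding this term divided by $\mu$ to $u_{\rm app}$ cancels it. The correction and its new residual are both $O(1/\Omega)$.

Transverse derivatives of the envelopes contribute $O(\sqrt\Omega/A)$. The corrected approximation is therefore bounded in $W$, and its residual and initial error are $O(1/\Omega+\sqrt\Omega/A)$. Duhamel's formula and Gronwall's inequality give the stated bound as long as $\|u-u_{\rm app}\|_W\le1$. Local existence in $W$ and continuity extend it to all of $[0,T]$. ∎

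The input phases can be removed from Eq. (9). Multiply the amplitude of each beam $n$ by $e^{i\phi_n}$. Multiply each idler $a_{\mathbf c_j}$ by the factor of $a_{\mathbf c_{j-1}}$ times $e^{i(\phi_j-\phi_0)}$. This leaves every $Z_j$ unchanged. Hence $e^{-i\phi_0}a_0$ does not depend on any input phase.

For $j\in J$, let $\nu_j=I_j-|a_{\mathbf q_j}|^2$ be the intensity transferred by process $j$. For the first beam of a group put $\nu_j=I_j$. Equation (9) gives $\dot\nu_j=-4\,{\rm Im}(Z_je^{-i\Theta_j})$ for $j\in J$, together with the Manley–Rowe relations

$$|a_0|^2=I_0+\sum_{j\in J}\nu_j,\qquad |a_{\mathbf c_j}|^2=\nu_j-\nu_{j+1}, \tag{10}$$

where $\nu_{j+1}$ is omitted if $j$ is last in its group. In particular,

$$0\le\nu_j\le\min(\nu_{j-1},I_j),\qquad j\in J. \tag{11}$$

We now show that the upper bound is nearly attained.

### One passage through resonance

Consider one process alone, with $D=\gamma t$ and $-\infty<t<\infty$. Write the two pump intensities as $\alpha-\nu$ and $\beta-\nu$, the signal intensity as $S+\nu$, and the idler intensity as $\nu$. Let $m=\min(\alpha,\beta)$.

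**Lemma 3.** *Let $(S,\alpha,\beta)$ range over a compact subset of $(0,\infty)^3$, and let $\epsilon>0$. For all sufficiently small $\gamma>0$, every solution with $\nu(-\infty)=0$ has $\nu>m-\epsilon$ for all large $t$.*

*Proof.* We may assume $\epsilon<m$. The constants $C$ below depend only on $\epsilon$ and the compact set.

With $\Delta=\Theta-\arg Z$, Eq. (9) reduces to $\dot\nu=-H_\Delta$ and $\dot\Delta=H_\nu$, where

$$H=d\,\nu-2\nu^2+4g(\nu)\cos\Delta,\qquad g=\sqrt{\nu(S+\nu)(\alpha-\nu)(\beta-\nu)}, \tag{12}$$

and $d=D+\alpha+\beta-S$. Along a solution, $\dot H=\gamma\nu$. Also $H\le h(\nu)$, where $h$ is the value of $H$ at $\Delta=0$.

*The maximum of $H$.* Let $b_1,\dots,b_4$ be the logarithmic derivatives of the four factors of $g^2$. On $(0,m)$, two are positive and two are negative, so $(\sum b_i)^2<2\sum b_i^2$. Thus

$$g''/g=\tfrac14\Big(\sum b_i\Big)^2-\tfrac12\sum b_i^2<0,$$

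and $h''<-4$. Since $h'(0+)=+\infty$, the maximum point $\nu_*(d)$ of $h$ increases from $0$ toward $m$ as $d$ increases from $-\infty$. Define $d_1$ by $\nu_*(d_1)=m-\epsilon/2$.

Introduce $w=X+iY=\sqrt\nu\,e^{i\Delta}$. On the disk $|w|^2\le m-\epsilon/4$ we have

$$H=d|w|^2+F(X,Y),\qquad \dot Y=H_X/2,$$

where $F$ is smooth, even in $Y$ and independent of $d$. For $d\le d_1$, the maximum of $H$ is at the real point $\rho(d)=\sqrt{\nu_*}$. The deficit $E=h(\nu_*)-H$ satisfies

$$|w-\rho|^2\le CE \tag{13}$$

on the disk. For large negative $d$ this holds because $d|w|^2$ dominates the Hessian. On bounded ranges of $d$ it holds because the maximum is unique and nondegenerate.

The equation $2d\rho+F_X(\rho,0)=0$ shows that $\rho$ is a smooth function of $1/d$ near $d=-\infty$. So its derivative $\rho'>0$ is bounded and tends to zero there, and $\rho''$ is integrable on $(-\infty,d_1]$.

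*The deficit starts at zero.* For $d<0$,

$$\frac{d}{dt}\Big(\frac Hd\Big)=\frac{\gamma\,(2\nu^2-4g\cos\Delta)}{d^2}.$$

Since $H/d\to0$ as $t\to-\infty$, integration gives $|H(t)|\le\sup_{t'\le t}(2\nu^2+4g)$, which tends to zero. Also $h(\nu_*)\to0$. Hence $E(-\infty)=0$.

*The deficit stays small.* We have

$$\dot E=\gamma(\rho^2-|w|^2)=-\gamma|w-\rho|^2-2\gamma\rho(X-\rho).$$

Differentiating $H_X(\rho,0)=0$ with respect to $d$ gives $H_{XX}\rho'=-2\rho$, with $H_{XX}$ taken at the maximum. Taylor's formula gives

$$2\dot Y=H_{XX}(X-\rho)+O(|w-\rho|^2).$$

The remainder is uniform in $d$, because $d$ enters only the quadratic part of $H$. With Eq. (13), these relations yield

$$\dot E\le2\gamma\rho'\dot Y+C\gamma\rho'E.$$

Integrate from $-\infty$, treating the first term by parts, to obtain $E\le C\gamma+C\int E\,d\rho$. The total change of $\rho$ is at most $\sqrt m$, so Gronwall's inequality gives $E\le C\gamma$. For small $\gamma$, Eq. (13) then keeps $w$ inside the disk, and the estimate holds up to $d=d_1$.

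*No back-conversion.* Put $\nu^\circ=m-\epsilon$. At $d=d_1$, for small $\gamma$, we have $\nu>\nu^\circ$ and

$$H-h(\nu^\circ)\ge2(\epsilon/2)^2-C\gamma>0.$$

The derivative of $H-h(\nu^\circ)$ is $\gamma(\nu-\nu^\circ)$, so this quantity increases while $\nu>\nu^\circ$. Reaching $\nu=\nu^\circ$ would require $H\le h(\nu^\circ)$, which is therefore impossible. ∎

### The chain of passages

The next estimate controls each process during the long intervals when it is off resonance.

**Lemma 4.** *Fix distinct rates $\gamma_j>0$ and let all $I_n\le1$. On any interval where $|D_j|\ge K\ge1$, the quantity $\nu_j$ changes by at most $CK^{-1/2}$. The constant $C$ is independent of the interval, the initial data and all the $t_l$.*

*Proof.* The amplitudes and their derivatives are bounded by Eq. (9). Integration by parts gives

$$\int\dot\nu_j\,dt=O(1/K)+4\int{\rm Re}\big(\dot Z_je^{-i\Theta_j}\big)\frac{dt}{D_j}.$$

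Substitute Eq. (9) into $\dot Z_j$. The part generated by $V_j$ contributes nothing, because $V_j$ is conserved by its own Hamiltonian flow at fixed $\Theta_j$. What remains is a finite sum of integrals

$$\int Q\,e^{-i\Xi}\,\frac{dt}{D_j},$$

where $Q$ is a polynomial in the amplitudes and their conjugates, and $\Xi=\Theta_j$ or $\Xi=\Theta_j\pm\Theta_l$ with $l\ne j$.

In every case $\dot\Xi$ is linear in $t$, with nonzero slope $\gamma_j$ or $\gamma_j\pm\gamma_l$. Write $e^{-i\Xi}=(1-i\dot\Xi)^{-1}(1+\partial_t)e^{-i\Xi}$ and integrate by parts again. By the Cauchy–Schwarz inequality, each integral is at most

$$\frac CK+C\Big(\int\frac{dt}{D_j^2}\Big)^{1/2}\Big(\int_{-\infty}^{\infty}\frac{dt}{1+\dot\Xi^2}\Big)^{1/2}\le CK^{-1/2}.\qquad\blacksquare$$

**Lemma 5.** *Let $\epsilon>0$ and $I_{\min}>0$. If $\theta$ is small enough and then $\tau$ is large enough, the following holds for all phases and all $I_n\in[0,1]$ with $I_0\ge I_{\min}$:*

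$$\nu_j(T)\ge\min\{I_i:\ i\le j,\ i\text{ in the group of }j\}-N\epsilon. \tag{14}$$

*Proof.* Choose $\theta$ so that Lemma 3 applies to every $\gamma_j$, for $S\in[I_{\min},N]$ and $\alpha,\beta\in[\epsilon,1]$.

Suppose Eq. (14) fails along a sequence $\tau\to\infty$ with some initial data. Pass to a subsequence on which the data converge, $\nu_j(T)\to\nu_j^\infty$, and the factors $e^{i\Theta_j(t_j)}$ converge. By the Arzelà–Ascoli theorem, we may also assume that the shifted solutions $a_{\mathbf q}(t_j+t)$ converge locally uniformly for each $j\in J$.

On bounded intervals around $t_j$, Lemma 4 gives $\nu_l\to\nu_l^\infty$ for the earlier processes and $\nu_l\to0$ for the later ones. The factors $e^{\pm i\Theta_l}$ with $l\ne j$ oscillate there with frequencies tending to infinity. They therefore drop out of the integrated form of Eq. (9).

By Eq. (10), the limit solves the one-process problem with

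$$\alpha=\nu_{j-1}^\infty,\qquad\beta=I_j,\qquad S=I_0+\sum_{l\in J,\ l<j}\nu_l^\infty .$$

Lemma 4 also shows that this limit has $\nu(-\infty)=0$ and $\nu(+\infty)=\nu_j^\infty$. Hence

$$\nu_j^\infty\ge\min(\nu_{j-1}^\infty,I_j)-\epsilon .$$

This follows from Lemma 3 if the minimum is at least $\epsilon$, and from $\nu_j^\infty\ge0$ otherwise. Induction along a group loses at most $(N-2)\epsilon$, which contradicts the assumed failure. ∎

## 4. Quality of the combined beam under fluctuations of phases and powers

*Proof of the Theorem.* Apply Lemma 5 at each transverse point, with $I_n=p_nf^2$. Equations (10), (11) give $|a_0|^2\le Gf^2$ everywhere. On the set $U$ where $p_{\min}f^2\ge I_{\min}$, Eq. (14) gives $|a_0(T)|^2\ge Gf^2-N^2\epsilon$. Therefore

$$\big\|\,|a_0(T)|-\sqrt G f\,\big\|_2^2\le N^2\epsilon\,|U|+N\int_{\mathbb R^2\setminus U}f^2\,d^2\mathbf r ,$$

where $|U|$ is the area of $U$. Choose $I_{\min}$ to make the last term small, and then $\epsilon$ to make the first term small. This fixes $\theta$ and $\tau$.

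Define $\Phi=\arg\big(e^{-i\phi_0}a_0(T)\big)$. By the phase symmetry of Eq. (9), it depends only on $f(\mathbf r)$ and the $p_n$.

Now take $\Omega$ large and then $A$ large. By Lemma 2, $u-u_{\rm app}$ is as small as desired, and $L\to1$. For large $\Omega$, all waves of Eq. (8) other than the signal have wave vectors longer than $2A$. Their envelopes, and that of the signal, are bounded in $H^1$. The diaphragm thus selects $a_0$ with an error $O(1/A)$ in $L^2$. This proves Eq. (4).

Finally, $\Lambda$ has fewer than $2N$ points and $I\le N$. So $|u_{\rm app}|^2\le(2N-1)N$, which gives the intensity bound. ∎

**Efficiency.** Let $\eta$ be the ratio of the output power to the sum of the beam powers. By Eq. (4), $\eta\to G/\sum_np_n$ as $\varepsilon\to0$, uniformly in the phases and the allowed powers. For one group of equal beams this limit is $1-1/N$. If the powers vary independently in $1-\delta\le p_n\le1$, it is at least $(1-\delta)(1-1/N)$. Table 1 compares these values with Ref. [5].

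| $N$ | Ref. [5]: nearly equal phases | Arbitrary phases, equal powers | Arbitrary phases, $\delta=10\%$ |
|---|---|---|---|
| 3 | 0.55 | 0.667 | $\ge0.60$ |
| 7 | 0.52 | 0.857 | $\ge0.77$ |
| 127 | 0.46 | 0.992 | $\ge0.89$ |

*Table 1. Fraction of the input power in the combined beam. The second column is the best value in Table 1 of Ref. [5], at total power $2P_c$. The last two columns are the high-power limits given by the Theorem.*

**Unknown powers.** Take any number of lasers, at least two. Split each one except the signal into $K$ equal beams, and let these beams form one group. The powers within a group are equal whatever the laser power is, so Eq. (3) assigns the fraction $1-1/K$ of that power to the output. The limiting efficiency is then at least $1-1/K$. Thus one fixed device achieves an efficiency arbitrarily close to 1 for all phases and all powers in a prescribed bounded range. Only the signal laser needs a lower bound on its power.

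**Beam quality.** For a flat-top profile, $\Phi$ is constant on the region where $f=1$. If that region holds nearly all the power, the output reproduces the profile of a single input beam with a flat wavefront. This holds for all allowed powers and phases.

For a Gaussian profile and fixed powers, one fixed phase plate $e^{-i\Phi}$ makes the output close in $L^2$ to a Gaussian, for all phases. The beam quality factor used in Ref. [5] is given by the second moments,

$$M^4=\langle r^2\rangle\langle k^2\rangle-\langle\mathbf r\cdot\mathbf k\rangle^2 .$$

It is continuous at nonzero fields in the norm $\|\psi\|_2+\|r\psi\|_2+\|\nabla\psi\|_2$.

Pass the output through the soft diaphragms $e^{-k^2/b^2}$ and $e^{-r^2/b^2}$, in this order. Together they map $L^2$ boundedly into that norm. They take a Gaussian to a Gaussian, with a loss that vanishes as $b\to\infty$. Choosing $b$ large and then $\varepsilon$ small makes $M^2$ arbitrarily close to 1, with arbitrarily small additional loss.

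**Physical units.** Let $\mathcal I$ be the peak intensity of a beam with $p_n=1$. Let $\lambda_0$ be the vacuum wavelength, $n_0$ the linear index and $n_2$ the Kerr index, and put $z_{\rm nl}=\lambda_0/(2\pi n_2\mathcal I)$. By Eq. (5), the slab thickness is $Tz_{\rm nl}$, the distance to the line focus is $(\Omega/\theta)z_{\rm nl}$, and the angles inside the medium are $|\mathbf q_n|\sqrt{2\Omega n_2\mathcal I/n_0}$. None of these depends on $A$. At fixed intensity, the same design therefore scales to higher power by widening the beams.

## 5. Conclusion

We have proved that one homogeneous Kerr slab combines $N$ equal beams with arbitrary phases at an efficiency arbitrarily close to $1-1/N$. Splitting the beams raises the efficiency arbitrarily close to 1 and removes the need for equal or stable powers. The field stays bounded, and the output power is not limited by $P_c$. For Gaussian beams of stable power, $M^2$ can be made arbitrarily close to 1.

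These are asymptotic results within the NLSE. We have not estimated the thickness and power needed for a given efficiency, and we report no simulations. In contrast with Ref. [5], the power must be far above critical and the slab must be many nonlinear lengths thick. Small-scale noise on the beam profiles is then strongly amplified [16]. The estimate in Lemma 2 tolerates such noise only at a level exponentially small in $T$. The efficiency attainable at moderate thickness with realistic noise remains to be determined.
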